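\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\BEnd}{E_b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cf}{cf}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cont}{2^{\aleph_0}}
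\newcommand{\rest}{{\restriction}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Boundedly endo-rigid groups of prescribed torsion and rank]
{Boundedly endo-rigid mixed abelian groups of prescribed torsion and rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in ZFC, all pairs $(K,\lambda)$ for which there is a boundedly endo-rigid abelian group $G$ of infinite cardinality $\lambda$ with $\tor(G)=K$. More precisely, we find all possible torsion-free ranks of $G$, finite or infinite. Asgharzadeh, Golshani and Shelah constructed such groups for $\lambda=\lambda^{\aleph_0}>|K|+\cont$. It turns out that, for large $\lambda$, the equation $\lambda=\lambda^{\aleph_0}$ is needed exactly when every primary component of $K$ is unbounded. The least possible rank depends only on the finite Ulm invariants of $K$, and below the continuum it is governed by an evasion number. For a ring $R$ which is $\aleph_1$-free, or cotorsion-free of size less than $\cont$, we also determine the torsion subgroups and the ranks $\geq|R|^{\aleph_0}$ of the groups whose endomorphism ring, modulo bounded endomorphisms, is $R$.
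\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All groups in this paper are abelian, and the \emph{rank} of a group is its torsion-free rank. A mixed group $G$ is an extension
$$0\longrightarrow K\longrightarrow G\longrightarrow H\longrightarrow 0,$$
where $K=\tor(G)$ and $H$ is torsion-free. Every bounded direct summand of $K$ splits off from $G$. So the most rigidity one can ask of $G$ is rigidity modulo maps with bounded image.

\begin{definition}
A homomorphism $h$ is \emph{bounded} if $nh=0$ for some $n\geq1$. The bounded endomorphisms of $G$ form an ideal $\BEnd(G)$ of $\End(G)$. The group $G$ is \emph{boundedly endo-rigid} if $\End(G)=\bbZ\cdot\mathrm{id}_G+\BEnd(G)$.
\end{definition}

For unbounded $G$ this says that $\End(G)/\BEnd(G)\cong\bbZ$. Our subject is the following existence problem.

\begin{problem}\label{prob}
For which torsion groups $K$ and infinite cardinals $\lambda$ is there a boundedly endo-rigid group $G$ with $\tor(G)=K$ and $|G|=\lambda$?
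\end{problem}

The case $K=0$ goes back to Shelah \cite{Sh44}. Realization theorems for endomorphism algebras of mixed modules were proved by Corner--G\"obel \cite{CG}, Franzen--Goldsmith \cite{FG} and, under $V=L$, G\"obel--Goldsmith \cite{GG}. The closest earlier result is due to Asgharzadeh, Golshani and Shelah \cite[Theorem 1.3]{AGS}. Using a twofold black box, they answer Problem \ref{prob} positively when $K$ is reduced and
$$\lambda=\lambda^{\aleph_0}>|K|+\cont.$$
For the related class of co-Hopfian groups, Paolini and Shelah \cite{PS} have non-existence results when $\cont<\lambda<\lambda^{\aleph_0}$, and also below the pseudo-intersection number.

We solve Problem \ref{prob} for all $K$ and all $\lambda$. The answer involves one invariant. Let $\bbZ(q)$ be the cyclic group of order $q$, and let $\wh A$ be the $\bbZ$-adic completion of a group $A$. A homomorphism $A\to\bbZ(q)$ extends uniquely to $\wh A$, and we use the same letter for the extension.

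\begin{definition}\label{test}
A \emph{test} on $A$ is a sequence $\bar f=\langle f_n:n<\omega\rangle$ of epimorphisms $f_n:A\to\bbZ(q_n)$, where $q_0<q_1<\cdots$ are prime powers. An element $x$ of $A$ or of $\wh A$ \emph{evades} $\bar f$ if $f_n(x)\neq0$ for infinitely many $n$. A set $X\subseteq\wh A$ is \emph{evasive} if every test on $A$ is evaded by a member of $X$. By $\theta(A)$ we denote the least size of an evasive subset of $\wh A$.
\end{definition}

We write $\Gamma_p(K)$ for the $p$-primary component of $K$; the zero group counts as bounded. Here is the main result.

\begin{theorem}\label{main}
Let $K$ be a torsion group and let $\rho\geq1$ be a finite or infinite cardinal. There is a boundedly endo-rigid group $G$ of rank $\rho$ with $\tor(G)=K$ if and only if:
\begin{enumerate}
\item[(a)] $K$ is reduced,
\item[(b)] $\rho\geq\theta(K)+1$,
\item[(c)] if $\rho>\cont$ and $\Gamma_p(K)$ is unbounded for every prime $p$, then $\rho^{\aleph_0}=\rho$.
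\end{enumerate}
If these conditions hold and $\rho$ is infinite, then there are $2^\rho$ such groups with only bounded homomorphisms between distinct ones.
\end{theorem}

\begin{corollary}\label{card}
Let $K$ be a torsion group and let $\lambda$ be infinite. There is a boundedly endo-rigid group $G$ of cardinality $\lambda$ with $\tor(G)=K$ if and only if:
\begin{enumerate}
\item[(a)] $K$ is reduced,
\item[(b)] $\lambda\geq|K|+\theta(K)$,
\item[(c)] if $\lambda>|K|+\cont$ and $\Gamma_p(K)$ is unbounded for every prime $p$, then $\lambda^{\aleph_0}=\lambda$.
\end{enumerate}
For $\lambda\geq\cont$, clause \textup{(b)} can be replaced by: $|K|\leq\lambda$, and $|mK|^{\aleph_0}\leq\lambda$ for some integer $m\geq1$.
\end{corollary}

For instance, $\bigoplus_p\bbZ(p)$ occurs exactly in the ranks $\geq2$. For a fixed prime $p$, the group $\bigoplus_n\bbZ(p^n)$ occurs in every cardinality $\geq\cont$, including $\beth_\omega$, but in no cardinality below the unbounding number $\mathfrak b$. The group $\bigoplus_{p,n}\bbZ(p^n)$ occurs in a cardinality $\lambda\geq\cont$ exactly when $\lambda^{\aleph_0}=\lambda$.

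The same method applies to other rings. Let us call a ring $R$ with $1\neq0$ \emph{admissible} if $(R,+)$ is $\aleph_1$-free, or is reduced, torsion-free and of size less than $\cont$.

\begin{theorem}\label{ring}
Let $R$ be an admissible ring, $K$ a torsion group and $\rho\geq|R|^{\aleph_0}$. There is a group $G$ of rank $\rho$ with $\tor(G)=K$ and $\End(G)/\BEnd(G)\cong R$ if and only if:
\begin{enumerate}
\item[(a)] $K$ is reduced, and there is a unital homomorphism from $R$ to the (possibly zero) ring $\End(K)/\BEnd(K)$,
\item[(b)] $|mK|^{\aleph_0}\leq\rho$ for some integer $m\geq1$,
\item[(c)] $\rho^{\aleph_0}=\rho$, or there is a prime $p$ such that $\Gamma_p(K)$ is bounded and $pR\neq R$.
\end{enumerate}
\end{theorem}

Admissible rings are cotorsion-free. Arbitrary cotorsion-free rings, which are considered in \cite{AGS} for $\lambda=\lambda^{\aleph_0}$, are not treated here.

Let us describe the proof. Section 2 collects the background. In Section 3 we show that tests detect unbounded homomorphisms, and we evaluate $\theta(K)$. Section 4 contains the construction, which needs no black box. Its central step is Lemma \ref{glue}: a rigid torsion-free group is glued to $K$ along an evasive set, and this forces every homomorphism $G\to K$ to be bounded. In Section 5 we prove that our conditions are necessary and deduce the results above.

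Several ingredients come from earlier work. Mixed modules were built from torsion-free ones by G\"obel and May \cite{GM87}. The use of transcendental elements of a completion follows Corner \cite{C63} and G\"obel--May \cite{GM89}. The differences of equally colored generators in Lemma \ref{indep} are taken from the twofold construction of \cite{AGS}. Sums of maps onto finite cyclic groups are used for non-existence results in \cite{PS}. In finite rank, Lemma \ref{converse} is close to a known criterion for self-small groups, see \cite[Theorem 2.1]{Br}. The language of evasion is due to Blass \cite{Bl94}.

Our references for group theory and set theoretic algebra are \cite{Fu} and \cite{EM}. For cardinal characteristics of the continuum we refer to \cite{Bl10}.

\section{Preliminaries}

This section fixes notation and lists the known results that will be used.

\begin{notation}
We put $\bbQ A:=\bbQ\otimes A$, $\wh A:=\varprojlim A/n!A$ and $\wh A_p:=\varprojlim A/p^nA$, so that $\wh A=\prod_p\wh A_p$. The direct sum of $\kappa$ copies of $A$ is $A^{(\kappa)}$. ``Almost all'' means all but finitely many.
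\end{notation}

The group $\wh A$ is complete and metrizable in its $\bbZ$-adic topology, and $A/nA\cong\wh A/n\wh A$. Thus homomorphisms from $A$ to bounded groups extend uniquely to $\wh A$, and the tests on $A$ and on $\wh A$ are the same. The cokernels of $A\to\wh A$ and $A\to\wh A_p$ are divisible. If $A$ is torsion-free then so is $\wh A$, and if $A$ is also reduced then it is a pure subgroup of $\wh A$. Homomorphisms between complete groups are continuous, hence $\wh\bbZ$-linear. The completion of $\bigoplus_iA_i$ is a subgroup of $\prod_i\wh{A_i}$ whose elements have countable support.

A group $C$ is \emph{cotorsion} if $\Ext(J,C)=0$ whenever $J$ is torsion-free. A group is \emph{cotorsion-free} if $0$ is its only cotorsion subgroup. The additive group of an admissible ring is cotorsion-free, see \cite[\S V.2]{EM}.

\begin{fact}[See {\cite[Chapters VII and IX]{Fu}}]\label{cot}\
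\begin{enumerate}
\item[(i)] The groups $\wh A$ and $\wh A_p$ are reduced and cotorsion. Homomorphic images of cotorsion groups are cotorsion.
\item[(ii)] If $C$ is cotorsion, $A\subseteq A'$ and $A'/A$ is torsion-free, then every homomorphism $A\to C$ extends to $A'$. The extension is unique if $C$ is reduced and $A'/A$ is divisible.
\item[(iii)] A reduced torsion group $K$ is a subgroup of the reduced cotorsion group $K^\bullet:=\Ext(\bbQ/\bbZ,K)$, and $K^\bullet/K$ is torsion-free and divisible.
\end{enumerate}
\end{fact}

\begin{lemma}\label{onto}
For a reduced torsion group $K$, the natural map $K\to\wh K$ extends to an epimorphism $\iota:K^\bullet\to\wh K$.
\end{lemma}

\begin{proof}
By Fact \ref{cot}, an extension $\iota$ exists and its image $L$ is cotorsion. The exact sequence
$$0=\Hom(\bbQ,\wh K)\longrightarrow\Hom(\bbQ,\wh K/L)\longrightarrow\Ext(\bbQ,L)=0$$
shows that $\wh K/L$ is reduced. It is also divisible, so it is zero.
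\end{proof}

\begin{fact}[See {\cite[Chapters III, V and VI]{Fu}}]\label{basic}\
\begin{enumerate}
\item[(i)] A bounded group is a direct sum of cyclic groups. A bounded pure subgroup of any group is a direct summand.
\item[(ii)] A torsion group $K$ has a \emph{basic subgroup}: a pure subgroup $B=\bigoplus_{i\in I}\bbZ e_i$, with each $e_i$ of prime power order, such that $K/B$ is divisible. We have $\wh B=\wh K$. The number $u_q(K)$ of indices $i$ with $e_i$ of order $q$ depends only on $K$. If $K$ is reduced and $\Gamma_p(B)$ is bounded, then $\Gamma_p(B)=\Gamma_p(K)$.
\end{enumerate}
\end{fact}

The cardinals $u_q(K)$ are the finite Ulm invariants of $K$.

\begin{fact}\label{size}
If $A$ is reduced and $A/D$ is divisible, then $|A|\leq|D|^{\aleph_0}$.
\end{fact}

\begin{proof}
For $a\in A$ choose $a_n\in A$ and $d_n\in D$ with $a_0=a$ and $a_n=d_n+(n+1)a_{n+1}$. If $a$ and $a'$ give the same sequence $\langle d_n:n<\omega\rangle$, then the elements $a_n-a'_n$ generate a divisible subgroup, so $a=a'$.
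\end{proof}

The next result is a special case of Corner's theorem on modules with distinguished submodules, which builds on \cite{Sh44}. See also \cite{GM90}.

\begin{fact}[See \cite{C89}]\label{five}
Let $\lambda$ be any infinite cardinal, $A$ a $\bbQ$-algebra of size at most $\lambda$, and $M$ a free $A$-module of rank $\lambda$. There are five $A$-submodules of $M$ such that every $\bbQ$-linear endomorphism of $M$ which maps each of them into itself is multiplication by an element of $A$.
\end{fact}

Finally, $\mathfrak b$ is the least size of a subset of ${}^\omega\omega$ which is unbounded under eventual domination. The least sizes of a non-meager and of a non-null set of reals are $\non(\mathcal M)$ and $\non(\mathcal N)$. A set $X\subseteq{}^\omega\omega$ is \emph{predicted} if there are an infinite $D\subseteq\omega$ and functions $t_n:{}^n\omega\to\omega$ such that each $x\in X$ satisfies $x(n)=t_n(x\rest n)$ for almost all $n\in D$. The evasion number $\mathfrak e$ is the least size of a set which is not predicted. These four cardinals are uncountable and at most $\cont$, and Martin's axiom makes them all equal to $\cont$; see \cite{Bl10}.

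\section{Tests and bounded homomorphisms}

In this section we relate tests to unbounded homomorphisms, and then evaluate $\theta(K)$; see Theorem \ref{formula} and Proposition \ref{types}. We first check that $\theta(A)$ is defined.

\begin{lemma}\label{meager}
Let $\bar f$ be a test on $A$, and let $N$ be the set of elements of $\wh A$ which do not evade it.
\begin{enumerate}
\item $N$ is meager in $\wh A$. In particular, $\wh A$ is evasive.
\item If $P$ is a compact subgroup of $\wh A$ and the numbers $|f_n[P]|$ are unbounded, then $N\cap P$ has Haar measure zero in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $N$ is the union of the closed subgroups $N_m=\bigcap_{n\geq m}\Ker(f_n)$ of $\wh A$. As $q_n\to\infty$, no $N_m$ contains a subgroup $k\wh A$ with $k\geq1$. So $N_m$ has empty interior, and (1) follows by the Baire category theorem. In (2), each $N_m\cap P$ has infinite index in $P$.
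\end{proof}

\begin{lemma}\label{detect}
Let $\phi:A\to C$ be an unbounded homomorphism into a reduced group. Then there is a test on $A$ which is evaded by no $a\in A$ with $\phi(a)\in\tor(C)$.
\end{lemma}

\begin{proof}
The group $L=\phi[A]$ is reduced and unbounded. It suffices to find a test on $L$ which no torsion element evades. If $L\neq pL$ for infinitely many primes $p$, take epimorphisms $L\to\bbZ(p)$ for these primes.

Otherwise, there is a prime $p$ with $p^kL\neq p^{k+1}L$ for all $k$. Indeed, if there were none, then $mL$ would be divisible, hence zero, for some $m\geq1$. For $n\geq1$ the group $L/p^{2n}L$ has exponent exactly $p^{2n}$, so there is an epimorphism $g_n:L\to\bbZ(p^{2n})$. Let $f_n$ be its reduction modulo $p^n$. If $t\in L$ is torsion, then $p^ng_n(t)=0$ for all large $n$, and this means that $f_n(t)=0$.
\end{proof}

\begin{lemma}\label{converse}
Suppose that $K=\tor(G)$ is reduced and that every homomorphism $G\to K$ is bounded. Let $Y\subseteq G$ be such that $G/\langle Y\rangle$ is torsion. Let $\bar f$ be a test on $G$ such that $K$ has an element of order $q_n$ for each $n$. Then some member of $Y$ evades $\bar f$.
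\end{lemma}

\begin{proof}
Suppose not, and write $q_n=p_n^{k_n}$ with $p_n$ prime. After passing to a subsequence, the $p_n$ are either pairwise distinct or all equal. Put $\ell_n=\lceil k_n/2\rceil$. The group $T=\bigoplus_n\bbZ(p_n^{\ell_n})$ embeds into $K$. This is clear in the first case. In the second case, $T$ embeds into a basic subgroup of $\Gamma_{p_0}(K)$, since that subgroup is unbounded.

Let $g\in G$. There is $m\geq1$ with $mg\in\langle Y\rangle$, so $mf_n(g)=0$ for almost all $n$. Hence $f_n(g)\equiv0$ modulo $p_n^{\ell_n}$ for almost all $n$. In the first case this is because $p_n\nmid m$ eventually, and in the second because $k_n-\ell_n\to\infty$. Therefore
$$g\longmapsto\big\langle f_n(g)\bmod p_n^{\ell_n}:n<\omega\big\rangle$$
maps $G$ into $T$. Each coordinate is onto, so this homomorphism is unbounded, a contradiction.
\end{proof}

We now split $\theta(K)$ into a covering number and the invariant of a countable group.

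\begin{definition}\label{inv}
Let $\kappa$ be an infinite cardinal and $K$ a reduced torsion group.
\begin{enumerate}
\item $\hit(\kappa)$ is the least size of a family $\mathcal F$ of countable subsets of $\kappa$ such that every infinite subset of $\kappa$ has infinite intersection with a member of $\mathcal F$.
\item With $q$ ranging over prime powers, we set
$$\kappa(K):=\min_{N<\omega}\sum_{q\geq N}u_q(K),\qquad K^\circ:=\bigoplus_q\bbZ(q)^{(\min\{u_q(K),\aleph_0\})}.$$
\end{enumerate}
\end{definition}

If $K$ is bounded, then it carries no test and $\theta(K)=\kappa(K)=0$. Otherwise $\kappa(K)$ is infinite. Note that $\hit(\aleph_0)=1$. For uncountable $\kappa$ we have $\kappa\leq\hit(\kappa)\leq\cf([\kappa]^{\aleph_0},\subseteq)$, since $\mathcal F$ must cover almost all points of $\kappa$. In particular, $\hit(\aleph_n)=\aleph_n$ for $1\leq n<\omega$.

\begin{lemma}\label{hit}
Let $\kappa$ be infinite.
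\begin{enumerate}
\item $\hit(\kappa)\cdot\cont=\kappa^{\aleph_0}$.
\item Let $f_i:A\to\bbZ(q_i)$, for $i\in I$, be epimorphisms, where each $q_i$ is a prime power. Let $X$ be a subset of $A$ or of $\wh A$. Assume that:
\begin{enumerate}
\item[(a)] $|\{i:q_i\geq N\}|\geq\kappa$ for every $N<\omega$,
\item[(b)] $\{i:f_i(x)\neq0\}$ is countable for every $x\in X$,
\item[(c)] every test consisting of maps $f_i$ is evaded by a member of $X$.
\end{enumerate}
Then $\hit(\kappa)\leq|X|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Identify $\kappa$ with the tree ${}^{<\omega}\kappa$, which has $\kappa^{\aleph_0}$ branches. A branch is determined by any infinite subset of it. So a countable set has infinite intersection with at most $\cont$ branches. This gives $\geq$, and $\leq$ is clear.

(2) By (a) and a recursion of length $\kappa$, choose pairwise distinct indices $i(\alpha,N)$, for $\alpha<\kappa$ and $N<\omega$, with $q_{i(\alpha,N)}\geq N$. For $x\in X$ the set
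$$S_x=\{\alpha<\kappa:f_{i(\alpha,N)}(x)\neq0\text{ for some }N\}$$
is countable. Given distinct ordinals $\alpha_n<\kappa$, choose $N_n$ so that the numbers $q_{i(\alpha_n,N_n)}$ strictly increase. Some $x\in X$ evades the resulting test, and then $S_x$ contains infinitely many $\alpha_n$.
\end{proof}

\begin{theorem}\label{formula}
If $K$ is an unbounded reduced torsion group, then
$$\theta(K)=\hit(\kappa(K))\cdot\theta(K^\circ).$$
\end{theorem}

\begin{proof}
Let $\kappa=\kappa(K)$, and let $B=\bigoplus_{i\in I}\bbZ e_i$ be a basic subgroup. Then $\theta(K)=\theta(B)$. The projection of an evasive set to the completion of a direct summand is evasive. So $\theta$ does not increase on passing to a summand, and in particular $1\leq\theta(K^\circ)\leq\theta(B)$. Lemma \ref{hit}(2), applied to the coordinate maps $B\to\bbZ e_i$, gives $\hit(\kappa)\leq\theta(B)$. Since $\hit(\kappa)$ is either $1$ or infinite, we get $\hit(\kappa)\cdot\theta(K^\circ)\leq\theta(B)$.

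For the converse, fix $N$ such that $I'=\{i:e_i\text{ has order}\geq N\}$ has size $\kappa$. Let $\mathcal F$ be a family of countable subsets of $I'$ witnessing the value of $\hit(\kappa)$. For $S\in\mathcal F$ the group $B_S=\bigoplus_{i\in S}\bbZ e_i$ is isomorphic to a summand of $K^\circ$. Hence it has an evasive set $X_S\subseteq\wh{B_S}\subseteq\wh B$ of size at most $\theta(K^\circ)$.

Let $\bar f$ be a test on $B$. As $q_n$ is a prime power, some $f_n(e_{i_n})$ generates $\bbZ(q_n)$. The orders of the $e_{i_n}$ tend to infinity, so $\{i_n:n<\omega\}\cap I'$ is infinite and meets some $S\in\mathcal F$ in an infinite set. The maps $f_n\rest B_S$ with $i_n\in S$ form a test on $B_S$, which a member of $X_S$ evades. Thus $\bigcup_{S\in\mathcal F}X_S$ is evasive.
\end{proof}

\begin{corollary}\label{above}
Let $K$ be a reduced torsion group and $\rho\geq\cont$. Then $\theta(K)\leq\rho$ if and only if $|mK|^{\aleph_0}\leq\rho$ for some $m\geq1$.
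\end{corollary}

\begin{proof}
We may assume that $K$ is unbounded. Put $\kappa=\kappa(K)$. As $K^\circ$ is countable, $\theta(K^\circ)\leq\cont$. So $\theta(K)\cdot\cont=\kappa^{\aleph_0}$ by Theorem \ref{formula} and Lemma \ref{hit}(1). For a basic subgroup $B$ we have $\min_m|mB|=\kappa$, and $|mB|\leq|mK|\leq|mB|^{\aleph_0}$ by Fact \ref{size}. Hence $\min_m|mK|^{\aleph_0}=\kappa^{\aleph_0}$.
\end{proof}

Below the continuum there are three kinds of behavior.

\begin{definition}
Let $K$ be a reduced torsion group and put $r_p:=\dim K/pK$. We say that $K$ is
\begin{itemize}
\item of \emph{type I} if every $\Gamma_p(K)$ is bounded and, for some $r<\omega$, we have $r_p\leq r$ for almost all $p$;
\item of \emph{type II} if every $\Gamma_p(K)$ is bounded, almost all of them are finite, and $K$ is not of type I;
\item of \emph{type III} otherwise.
\end{itemize}
\end{definition}

\begin{proposition}\label{types}
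Let $K$ be a reduced torsion group.
\begin{enumerate}
\item If $K$ is of type I, then $\theta(K)=\limsup_pr_p<\omega$.
\item If $K$ is of type II, then $\mathfrak e\leq\theta(K)\leq\min\{\non(\mathcal M),\non(\mathcal N)\}$.
\item If $K$ is of type III, then
$$\max\{\mathfrak b,\mathfrak e\}\leq\theta(K^\circ)\leq\min\big\{\non(\mathcal M),\max\{\mathfrak b,\non(\mathcal N)\}\big\}.$$
\end{enumerate}
In particular, $\theta(K)$ is uncountable unless $K$ is of type I.
\end{proposition}

\begin{proof}
The groups $K$ and $K^\circ$ have the same type. In types I and II they have the same $r_p$ for almost all $p$, and $\kappa(K)\leq\aleph_0$, so that $\theta(K)=\theta(K^\circ)$. We may therefore assume that $K=K^\circ$.

(1) Put $r=\limsup_pr_p$. Here $\wh K=\prod_p\Gamma_p(K)$. Choose $r$ elements of $\wh K$ whose $p$-coordinates generate $\Gamma_p(K)$ for almost all $p$. In any test each prime divides only finitely many $q_n$. So almost every $f_n$ is non-zero on one of these elements, and they form an evasive set. Conversely, let $X\subseteq\wh K$ have fewer than $r$ elements. For each of the infinitely many $p$ with $r_p=r$, some epimorphism $\wh K\to\bbZ(p)$ vanishes on $X$. Hence $X$ is not evasive.

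From now on, $K$ is of type II or III.

\emph{The lower bound $\mathfrak e$.} We use the blocking argument of \cite[2.2]{BS}. For every $d$ there are arbitrarily large prime powers $q$ such that $K$ maps onto $\bbZ(q)^d$. So we can choose increasing prime powers $q_n$ and epimorphisms
$$g_n:\wh K\to A_n:=\bbZ(q_n)^{d_n}\qquad\text{with}\qquad d_n>\prod_{j<n}|A_j|.$$
Let $X\subseteq\wh K$ have size less than $\mathfrak e$. The sequences $\langle g_n(x):n<\omega\rangle$, for $x\in X$, are predicted. This gives an infinite $D$ and sets $S_n\subseteq A_n$ with $|S_n|<d_n$ such that each $x\in X$ has $g_n(x)\in S_n$ for almost all $n\in D$. Lift $S_n$ to $\bbZ^{d_n}$ and take a primitive integer vector orthogonal to the lifts. It defines an epimorphism $h_n:A_n\to\bbZ(q_n)$ which vanishes on $S_n$. No member of $X$ evades the test $\langle h_ng_n:n\in D\rangle$.

\emph{The lower bound $\mathfrak b$ in type III.} Some $\Gamma_p(K)$ is unbounded, or infinitely many of them are infinite. In both cases there are increasing prime powers $q_n$ and epimorphisms $g_n:\wh K\to\bbZ(q_n)^{(\omega)}$. If $|X|<\mathfrak b$, there is $h\in{}^\omega\omega$ such that, for each $x\in X$, the support of $g_n(x)$ lies below $h(n)$ for almost all $n$. The $h(n)$-th coordinates of the maps $g_n$ form a test which no member of $X$ evades.

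\emph{The upper bounds.} The space $\wh K$ is Polish and has no isolated points. So $\theta(K)\leq\non(\mathcal M)$ by Lemma \ref{meager}(1). Next, every compact subgroup $P$ of $\wh K$ has a subset $X_P$ of size at most $\non(\mathcal N)$ which is not null for the Haar measure of $P$. In type II, let $P$ be the product of the finite components $\Gamma_p(K)$. Then $X_P$ is evasive by Lemma \ref{meager}(2).

In type III, write $K=\bigoplus_{i<\omega}\bbZ e_i$. For $g\in{}^\omega\omega$ let $P_g$ be the closure of the subgroup generated by $\{k!\,e_i:k<\omega,\ i<g(k)\}$. Its image in each $\wh K/n!\wh K$ is finite, so it is compact. Let $\mathcal G\subseteq{}^\omega\omega$ be unbounded of size $\mathfrak b$. Given a test $\bar f$, choose $n(k)$ and $h(k)$ such that $q_{n(k)}\geq k\cdot k!$ and $f_{n(k)}(e_{h(k)})$ is a generator. Some $g\in\mathcal G$ has $h(k)<g(k)$ for infinitely many $k$, and for these $k$ we get $|f_{n(k)}[P_g]|\geq k$. By Lemma \ref{meager}(2), a member of $X_{P_g}$ evades $\bar f$. So $\bigcup_{g\in\mathcal G}X_{P_g}$ is evasive.
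\end{proof}

\section{The ZFC construction in all possible ranks}

The aim of this section is to prove two existence results, Propositions \ref{small} and \ref{large}.

\begin{hypothesis}
Throughout the section:
\begin{itemize}
\item $K$ is a reduced torsion group,
\item $R$ is an admissible ring,
\item $\sigma:R\to\End(K)/\BEnd(K)$ is a unital ring homomorphism.
\end{itemize}
For $R=\bbZ$ such a $\sigma$ always exists.
\end{hypothesis}

The first lemma reduces the problem to torsion-free groups.

\begin{lemma}\label{glue}
Let $H$ be a torsion-free group with $\End(H)=R$, and let $Y\subseteq H$. Assume that:
\begin{enumerate}
\item[(i)] every homomorphism $\beta:H\to K^\bullet$ with $\beta[Y]\subseteq K$ is bounded,
\item[(ii)] some $\bbQ R$-linear map from $\bbQ H$ onto $(\bbQ R)^{(\theta(K))}$ vanishes on $Y$.
\end{enumerate}
Then there is a group $G$ such that $\tor(G)=K$, $G/K\cong H$, $\Hom(G,K)=\BEnd(G)$ and $\End(G)/\BEnd(G)\cong R$.
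\end{lemma}

\begin{proof}
Each $\alpha\in\End(K)$ extends uniquely to $\alpha^\bullet\in\End(K^\bullet)$. If $\alpha$ is bounded, then so is $\alpha^\bullet$, and its image lies in $K$. Hence $\sigma$ makes the $\bbQ$-vector space $D=K^\bullet/K$ into a $\bbQ R$-module.

By Lemma \ref{onto} there is $X\subseteq K^\bullet$ of size $\theta(K)$ such that $\iota[X]$ is evasive. By (ii) there is a $\bbQ R$-linear map $\psi:\bbQ H\to D$ which vanishes on $Y$ and has $x+K$ in its image for every $x\in X$. Set
$$G:=\{(c,h)\in K^\bullet\oplus H:c+K=\psi(h)\}.$$
The projection $G\to H$ is onto and its kernel is $K\oplus0$, which we identify with $K$. So $\tor(G)=K$. The map $(c,h)\mapsto(c+K)-\psi(h)$ shows that $(K^\bullet\oplus H)/G\cong D$, a torsion-free group.

Consider the natural ring homomorphism $\End(G)\to\End(H)=R$. It is onto: if $r\in R$ and $\alpha$ represents $\sigma(r)$, then $(c,h)\mapsto(\alpha^\bullet(c),rh)$ maps $G$ into itself. Its kernel is $\Hom(G,K)$, which contains $\BEnd(G)$. It remains to prove that every $\phi:G\to K$ is bounded.

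By Fact \ref{cot}(ii) there are $\gamma:K^\bullet\to K^\bullet$ and $\beta:H\to K^\bullet$ such that
$$\phi(c,h)=\gamma(c)+\beta(h)\qquad\text{for all }(c,h)\in G.$$
For $y\in Y$ we have $(0,y)\in G$, so $\beta(y)\in K$. By (i), $\beta$ is bounded. For $x\in X$ there are $m\geq1$ and $h\in H$ with $(mx,h)\in G$. Then $m\gamma(x)=\phi(mx,h)-\beta(h)$, and so $\gamma(x)$ is torsion.

Suppose that $\gamma$ is unbounded. Lemma \ref{detect} gives a test $\bar f$ on $K^\bullet$ which no member of $X$ evades. Since $K^\bullet/K$ is divisible, the restrictions $f'_n=f_n\rest K$ are onto, and their extensions to $\wh K$ satisfy $f_n=f'_n\circ\iota$. So no member of $\iota[X]$ evades the test $\langle f'_n:n<\omega\rangle$, contrary to the choice of $X$. Therefore $\gamma$ is bounded, and so is $\phi$.
\end{proof}

\begin{proposition}\label{small}
If $\theta(K)+1\leq\rho\leq\cont$, then there is a boundedly endo-rigid group of rank $\rho$ with torsion subgroup $K$.
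\end{proposition}

\begin{proof}
Let $J$ be a set with $|J|+1=\rho$. Choose $\pi_j\in\wh\bbZ$, for $j\in J$, whose $2$-adic coordinates are algebraically independent over $\bbQ$. Inside $\bbQ\wh\bbZ$, set
$$H:=\wh\bbZ\cap\Big(\bbQ\oplus\bigoplus_{j\in J}\bbQ\pi_j\Big).$$
This is a pure subgroup of $\wh\bbZ$ of rank $\rho$, and $H/\bbZ$ is divisible. So a homomorphism from $H$ to a reduced group is determined by its value at $1$. In particular, an endomorphism of $H$ is multiplication by some $\xi\in H$. Then $\xi$ and all the $\xi\pi_j$ are rational polynomials of degree at most one in the $\pi_j$. This forces $\xi\in\bbQ\cap\wh\bbZ=\bbZ$. Thus $\End(H)=\bbZ$.

We apply Lemma \ref{glue} with $R=\bbZ$ and $Y=\{1\}$. Clause (i) holds because $m\beta(1)=0$ implies $m\beta=0$. Clause (ii) holds because $|J|\geq\theta(K)$.
\end{proof}

For larger ranks we need a transcendental element and a linearly independent evasive set. Let $R_p$ denote the image of $R$ in $\wh R_p$.

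\begin{lemma}\label{trans}
There is $\pi\in\wh\bbZ$ with the following properties:
\begin{enumerate}
\item for every prime $p$, if $r_n\in R_p$ and $\sum_{n\leq k}\pi^nr_n=0$ in $\wh R_p$, then all $r_n$ are zero;
\item if $r_n\in R$ and $\sum_{n\leq k}\pi^nr_n=0$ in $\wh R$, then all $r_n$ are zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $R$ embeds into $\prod_p\wh R_p$, (2) follows from (1). For (1), we choose each coordinate $\pi_p\in\wh\bbZ_p$ separately.

A non-zero polynomial with coefficients in $\bbQ\wh R_p$, a vector space over the field of $p$-adic numbers, has finitely many roots in $\wh\bbZ_p$. So if $|R|<\cont$, then fewer than $\cont$ values of $\pi_p$ are excluded.

If $(R,+)$ is $\aleph_1$-free, let $\pi_p$ be transcendental over $\bbQ$. Any finitely many elements of $R$ lie in a pure subgroup $A$ of finite rank, which is free. By purity, $\wh\bbZ_p\otimes A=\wh A_p$ embeds into $\wh R_p$. Now compare coordinates in a basis of $A$.
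\end{proof}

\begin{lemma}\label{indep}
Let $\mu=\mu^{\aleph_0}\geq|R|$. There are a free $R$-module $F$ of rank $\mu$ and disjoint sets $Y,Z\subseteq\wh F$, both of size $\mu$, such that:
\begin{enumerate}
\item $Y$ contains a basis of $F$,
\item $Y\cup Z$ is linearly independent over $\wh R$,
\item $Y$ is evasive for the abelian group $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=\{(\xi,\zeta):\xi<\zeta<\omega_1\}$. We define an increasing continuous chain of sets $I_\alpha$, for $\alpha\leq\omega_1$, and write $F_\alpha=\bigoplus_{i\in I_\alpha}Re_i$. Put $I_0=\mu\times\omega$. The set $I_{\alpha+1}$ is obtained from $I_\alpha$ by adding new indices
$$(\alpha,x,s,\xi),\qquad\text{where }x\in\wh{F_\alpha},\ s\in{}^{<\omega}P,\ \xi<\omega_1.$$
As $\mu^{\aleph_0}=\mu$, all $I_\alpha$ and $\wh{F_\alpha}$ have size $\mu$. Let $F=F_{\omega_1}$. Supports are countable, so $\wh F=\bigcup_{\alpha<\omega_1}\wh{F_\alpha}$.

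For $\alpha<\omega_1$, $x\in\wh{F_\alpha}$, $\eta=\langle(\xi_n,\zeta_n):n<\omega\rangle\in{}^\omega P$ and $\delta<\mu$, define
$$y_{\alpha,x,\eta}:=x+\sum_{n<\omega}n!\big(e_{(\alpha,x,\eta\rest n,\xi_n)}-e_{(\alpha,x,\eta\rest n,\zeta_n)}\big),\qquad z_\delta:=\sum_{n<\omega}n!\,e_{(\delta,n)}.$$
Let $Y$ consist of all $e_i$ and all $y_{\alpha,x,\eta}$, and let $Z=\{z_\delta:\delta<\mu\}$. Then (1) holds.

For (2), consider a non-empty finite linear combination of these elements with non-zero coefficients in $\wh R$. Suppose some $y_{\alpha,x,\eta}$ occurs. Take one with $\alpha$ maximal, and let $a$ be its coefficient. For large $n$, the index $(\alpha,x,\eta\rest n,\xi_n)$ lies in the support of no other term. So the combination has coordinate $n!a\neq0$ there. If no $y_{\alpha,x,\eta}$ occurs but some $z_\delta$ does, argue in the same way with $(\delta,n)$. If only elements $e_i$ occur, the combination is clearly non-zero.

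For (3), let $\bar f$ be a test on $F$, and suppose that no $e_i$ evades it. Then the coloring
$$i\longmapsto\langle f_k(e_i):k<\omega\rangle\in\bigoplus_{k<\omega}\bbZ(q_k)$$
takes countably many values. By Lemma \ref{meager}, there are $\alpha<\omega_1$ and $x\in\wh{F_\alpha}$ such that $x$ evades $\bar f$. Choose $\eta(n)=(\xi_n,\zeta_n)\in P$ by induction on $n$ so that $(\alpha,x,\eta\rest n,\xi_n)$ and $(\alpha,x,\eta\rest n,\zeta_n)$ have the same color. By continuity, $f_k(y_{\alpha,x,\eta})=f_k(x)$ for every $k$. So $y_{\alpha,x,\eta}$ evades $\bar f$.
\end{proof}

In the next proposition, a prime $p$ at which $K$ is bounded lets us raise the rank freely, because a $p$-adically complete group has only bounded maps to $K^\bullet$.

\begin{proposition}\label{large}
Let $\mu=\mu^{\aleph_0}\geq|R|+\theta(K)$ and $\rho\geq\mu$. If $\rho>\mu$, assume that there is a prime $p$ such that $\Gamma_p(K)$ is bounded and $pR\neq R$. Then there is a group $G$ of rank $\rho$ with $\tor(G)=K$ and $\End(G)/\BEnd(G)\cong R$.
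\end{proposition}

\begin{proof}
Take $\pi$ from Lemma \ref{trans} and $F,Y,Z$ from Lemma \ref{indep}. Let $V\subseteq\wh F$ be the free $R$-module with basis $Y\cup Z$. If $\rho=\mu$, put $V'=C'=0$. If $\rho>\mu$, then $R_p\neq0$; let $V'$ be a free $R_p$-module of rank $\rho$ and let $C'\supseteq V'$ be its $p$-adic completion. Set
$$C:=\wh F\oplus C',\qquad W:=\bbQ V\oplus\bbQ V'\subseteq\bbQ C.$$
The group $C$ is torsion-free and complete. Lemma \ref{trans}, the independence of $Y\cup Z$ over $\wh R$, and the independence of a basis of $V'$ over $\wh R_p$ give:
\begin{enumerate}
\item[$(*)_1$] if $w_n\in W$ and $\sum_{n\leq k}\pi^nw_n=0$, then all $w_n$ are zero.
\end{enumerate}

Fix a member $e\in Y$ of the basis of $F$. Let $W_1,\dots,W_s$ list the following $\bbQ R$-submodules of $W$:
\begin{itemize}
\item $\bbQ V$, and five submodules of it given by Fact \ref{five} for the algebra $\bbQ R$;
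\item if $\rho>\mu$, also $\bbQ V'$, five submodules of it given by Fact \ref{five} for the algebra $\bbQ R_p$, and $\bbQ R(e+e')$, where $e'$ is a member of a basis of $V'$.
\end{itemize}
Define
$$U:=W\oplus\pi W_1\oplus\cdots\oplus\pi^sW_s\oplus\pi^{s+1}W,\qquad H:=U\cap C.$$
Then $H$ is a faithful $R$-module containing $V\oplus V'$. Also $\bbQ H=U$, so the group $H$ has rank $\rho$, and $C/H$ is torsion-free. From $(*)_1$ we read off:
\begin{enumerate}
\item[$(*)_2$] $W=\{v\in U:\pi^{s+1}v\in U\}$, and $W_i=\{w\in W:\pi^iw\in U\}$ for $1\leq i\leq s$.
\end{enumerate}

We claim that $\End(H)=R$. Let $\phi\in\End(H)$. By Fact \ref{cot}, it extends to an endomorphism of $C$, and hence of $\bbQ C$. The extension commutes with $\pi$ and maps $U$ into itself. By $(*)_2$, it maps $W$ and each $W_i$ into themselves. So it acts on $\bbQ V$ as some $a\in\bbQ R$. If $\rho>\mu$, it also acts on $\bbQ V'$ as some $a'\in\bbQ R_p$, and
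$$ae+a'e'=\phi(e+e')\in\bbQ R(e+e')$$
shows that $a'$ is the image of $a$. In both cases $\phi$ is multiplication by $a$ on $W$, and therefore on $U$. Finally $ae=\phi(e)\in\wh F$, so $a\in\bbQ R\cap\wh R=R$. The claim is proved.

It remains to check the two clauses of Lemma \ref{glue} for $H$ and $Y$. The projections
$$U\longrightarrow W\longrightarrow\bbQ V\longrightarrow\bigoplus_{z\in Z}\bbQ Rz$$
give (ii), since $|Z|=\mu\geq\theta(K)$.

For (i), let $\beta:H\to K^\bullet$ map $Y$ into $K$, and extend it to $C$. Since $Y$ is evasive, Lemma \ref{detect} shows that $\beta\rest\wh F$ is bounded. This finishes the case $\rho=\mu$. Suppose $\rho>\mu$. By Fact \ref{basic}(i), $K^\bullet=\Gamma_p(K)\oplus E$ for some $E$. Multiplication by $p$ is bijective on $K/\Gamma_p(K)$ and on $K^\bullet/K$, hence on $E$. The group $C'$ is divisible by every prime other than $p$. So the image of any homomorphism $C'\to E$ generates a divisible $\bbZ[1/p]$-submodule of the reduced group $E$, and is zero. Thus $\beta[C']\subseteq\Gamma_p(K)$, and $\beta$ is bounded.
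\end{proof}

\section{Ranks and cardinalities of boundedly endo-rigid groups}

We now show that the constructions of Section 4 cover all possible cases.

\begin{lemma}\label{nec}
Let $G$ be a group of rank $\rho$ and put $K=\tor(G)$. Suppose that the additive group of $R=\End(G)/\BEnd(G)$ is cotorsion-free. Then:
\begin{enumerate}
\item every homomorphism $G\to K$ is bounded, and $G$ is reduced;
\item $\rho\geq\theta(K)$;
\item if $\rho\geq\cont$, and $pR=R$ for every prime $p$ such that $\Gamma_p(K)$ is bounded, then $\rho^{\aleph_0}=\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The torsion group $K$ is a $\wh\bbZ$-module. Given $h:G\to K$, the homomorphism $\wh\bbZ\to R$ defined by $\xi\mapsto\xi h+\BEnd(G)$ has cotorsion image, so it is zero. Taking $\xi=1$, we see that $h$ is bounded. In particular, no $\bbZ(p^\infty)$ is a direct summand of $G$. Nor is $\bbQ$, since otherwise $\bbQ$ would embed into $R$.

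Fix $Y\subseteq G$ of size $\rho$ such that $G/\langle Y\rangle$ is torsion.

(2) By Fact \ref{cot}, the natural map $K\to\wh K$ extends to some $v:G\to\wh K$. If $\bar f$ is a test on $K$, then $\langle f_n\circ v:n<\omega\rangle$ is a test on $G$, and $K$ has elements of each order $q_n$. By Lemma \ref{converse}, a member of $Y$ evades this test. So $v[Y]$ is evasive.

(3) The torsion-free group $H=G/K$ is an $R$-module. Hence $H=pH$ whenever $\Gamma_p(K)$ is bounded. For each prime $p$ let $Z_p\subseteq G$ lift a basis of $H/pH$, and put $\nu=\sum_p|Z_p|$.

We claim that $\nu^{\aleph_0}\leq\rho$. We may assume that $\nu$ is infinite. As $H$ is torsion-free, $Z_p$ gives a basis of the free $\bbZ/p^n\bbZ$-module $H/p^nH$. Consider the coordinate maps
$$f_{p,n,z}:G\longrightarrow\bbZ(p^n)\qquad(n\geq1,\ z\in Z_p).$$
They satisfy clauses (a) and (b) of Lemma \ref{hit}(2), with $\kappa=\nu$ and $X=Y$. Clause (c) holds by Lemma \ref{converse}, because $\Gamma_p(K)$ is unbounded whenever $Z_p\neq\emptyset$. So $\hit(\nu)\leq\rho$, and the claim follows from Lemma \ref{hit}(1).

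By (2) and Corollary \ref{above}, there is $m\geq1$ with $|mK|^{\aleph_0}\leq\rho$. Let $G_0$ be generated by $K$ and all the sets $Z_p$. Then $|mG_0|^{\aleph_0}\leq\rho$. The group $G/G_0$ is divisible, and so is its homomorphic image $mG/mG_0$. Fact \ref{size} yields
$$\rho\leq|mG|\leq|mG_0|^{\aleph_0}\leq\rho.$$
Hence $\rho=|mG_0|^{\aleph_0}$, and $\rho^{\aleph_0}=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
Suppose that $G$ exists. Restriction to $K$ induces a unital homomorphism $R\to\End(K)/\BEnd(K)$. The other conditions follow from Lemma \ref{nec} and Corollary \ref{above}.

Conversely, assume (a)--(c), and take $m$ as in (b). If $\rho^{\aleph_0}=\rho$, let $\mu=\rho$. Otherwise let $\mu=(|R|+|mK|)^{\aleph_0}\leq\rho$. By Corollary \ref{above} we have $\theta(K)\leq\mu$, so Proposition \ref{large} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
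Suppose that $G$ exists. Lemma \ref{nec}, with $R=\bbZ$, gives (a), (c) and $\rho\geq\theta(K)$. To get (b), we have to exclude that $\rho=\theta(K)$ is finite. In that case $K$ is of type I by Proposition \ref{types}, and $r_p=\rho\geq1$ for infinitely many $p$. For such $p$, write $G=\Gamma_p(K)\oplus G'$. If $G'=pG'$, then division by $p$ is an endomorphism of $G'$. Extended by zero on $\Gamma_p(K)$, it induces multiplication by $1/p$ on $G/K\neq0$, which is impossible. Therefore $\dim G/pG>r_p=\rho$.

Fix $Y\subseteq G$ of size $\rho$ with $G/\langle Y\rangle$ torsion. For each of these primes, some epimorphism $G\to\bbZ(p)$ vanishes on $Y$, and $K$ has an element of order $p$. This contradicts Lemma \ref{converse}.

Conversely, assume (a)--(c). If $\rho\leq\cont$, use Proposition \ref{small}. If $\rho>\cont$, use Theorem \ref{ring} for $R=\bbZ$, together with Corollary \ref{above}.

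Finally, let $\rho$ be infinite. Suppose $G$ and $G'$ are obtained from $H$ and $H'$ by Lemma \ref{glue}, and $\Hom(H,H')=0$. Then every homomorphism $G\to G'$ maps into $K$, and so is bounded. It is thus enough to find $2^\rho$ choices of $H$ with no non-zero homomorphisms between distinct ones. Fix a family $\mathcal S$ of $2^\rho$ subsets of $\rho$, each of size $\rho$ and none contained in another. Let $S\neq S'$ range over $\mathcal S$.

If $\rho\leq\cont$, fix $\langle\pi_j:j<\rho\rangle$ as in Proposition \ref{small}, and let $H_S$ be the group defined there for $J=S$. A homomorphism $H_S\to H_{S'}$ is multiplication by some $\xi\in H_{S'}$. For $j\in S\setminus S'$, the condition $\xi\pi_j\in H_{S'}$ forces $\xi=0$.

If $\rho>\cont$, fix a $\bbQ$-basis $\langle w_j:j<\rho\rangle$ of the space $W$ in Proposition \ref{large}. Define $H_S$ by appending $W_S=\bigoplus_{j\in S}\bbQ w_j$ to the list of submodules used there; that proof is unaffected. By $(*)_2$ and the argument following it, a homomorphism $H_S\to H_{S'}$ is multiplication by an integer which carries $W_S$ into $W_{S'}$. So it is zero.
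\end{proof}

\begin{proof}[Proof of Corollary \ref{card}]
Suppose that $G$ exists. If $G$ is bounded, then $G=K$ and the conditions are clear. Otherwise $G\neq K$ by Lemma \ref{nec}(1). So its rank $\rho$ is positive, and $\lambda=|K|+\rho+\aleph_0$. In particular, $\rho=\lambda$ if $\lambda>|K|+\cont$. Theorem \ref{main} now gives (a)--(c).

Conversely, assume (a)--(c). Theorem \ref{main} applies with $\rho=\lambda$, except possibly when $\lambda=|K|>\cont$. In that case, use Corollary \ref{above} to find $m$ with $|mK|^{\aleph_0}\leq\lambda$, and apply Theorem \ref{main} with $\rho=(|mK|+2)^{\aleph_0}\leq\lambda$. The resulting group has size $|K|=\lambda$. The last assertion of the corollary follows from Corollary \ref{above}.
\end{proof}

The next statement shows exactly how far the hypotheses of \cite[Theorem 1.3]{AGS} can be relaxed from the continuum on, and what happens for countable groups.

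\begin{corollary}\
\begin{enumerate}
\item Let $\lambda\geq\cont$. Every reduced torsion group of size less than $\lambda$ is the torsion subgroup of a boundedly endo-rigid group of size $\lambda$ if and only if $\lambda^{\aleph_0}=\lambda$. In that case the same holds for reduced torsion groups of size $\lambda$.
\item A torsion group is the torsion subgroup of a countable boundedly endo-rigid group if and only if it is countable, reduced and of type I.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Corollary \ref{card}. For the necessity in (1), take $K=\bigoplus_{p,n}\bbZ(p^n)$. For (2), use Proposition \ref{types}.
\end{proof}

\begin{discussion}
The invariant $\theta(K)$ cannot be removed from our results in favor of cardinal arithmetic. Let $B_p=\bigoplus_n\bbZ(p^n)$, a group of type III, and let $T=\bigoplus_p\bbZ(p)^p$, a group of type II. We combine Proposition \ref{types} with the values of the cardinal characteristics in the standard models, see \cite{Bl10}.
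\begin{enumerate}
\item[(i)] Under Martin's axiom, $\theta(K)=\kappa(K)^{\aleph_0}$ for every reduced $K$ of type II or III. So only groups of type I occur in cardinalities below $\cont$.
\item[(ii)] In the Cohen model and in the random model, $\cont=\aleph_2$, and every reduced torsion group of size at most $\aleph_1$ occurs in cardinality $\aleph_1$.
\item[(iii)] In the Laver model, $\non(\mathcal N)=\aleph_1<\mathfrak b$. There $T$ occurs in cardinality $\aleph_1$, while $B_p$ does not.
\end{enumerate}
Moreover, ZFC does not prove $\theta(B_p)$ equal to any one of the four characteristics in Proposition \ref{types}. It is less than $\non(\mathcal M)$ in the random model. It is greater than $\mathfrak e$ and $\non(\mathcal N)$ in the Laver model. It is greater than $\mathfrak b$ in the model of $\mathfrak b<\mathfrak e$ of Brendle and Shelah \cite[Theorem A]{BS}.
\end{discussion}

We do not know whether the least cardinality can depend on the prime.

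\begin{problem}
Is it consistent that $\theta(B_2)\neq\theta(B_3)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AGS} M. Asgharzadeh, M. Golshani and S. Shelah, \emph{Co-Hopfian and boundedly endo-rigid mixed abelian groups}, Pacific J. Math. \textbf{327} (2023); arXiv:2210.17210.

\bibitem{Bl94} A. Blass, \emph{Cardinal characteristics and the product of countably many infinite cyclic groups}, J. Algebra \textbf{169} (1994), 512--540.

\bibitem{Bl10} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Br} S. Breaz, \emph{A mixed version for a Fuchs' Lemma}, arXiv:2002.10058.

\bibitem{BS} J. Brendle and S. Shelah, \emph{Evasion and prediction II}, J. London Math. Soc. (2) \textbf{53} (1996), 19--27.

\bibitem{C63} A. L. S. Corner, \emph{Every countable reduced torsion-free ring is an endomorphism ring}, Proc. London Math. Soc. (3) \textbf{13} (1963), 687--710.

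\bibitem{C89} A. L. S. Corner, \emph{Fully rigid systems of modules}, Rend. Sem. Mat. Univ. Padova \textbf{82} (1989), 55--66.

\bibitem{CG} A. L. S. Corner and R. G\"obel, \emph{Prescribing endomorphism algebras, a unified treatment}, Proc. London Math. Soc. (3) \textbf{50} (1985), 447--479.

\bibitem{EM} P. C. Eklof and A. H. Mekler, \emph{Almost Free Modules}, revised edition, North-Holland, 2002.

\bibitem{FG} B. Franzen and B. Goldsmith, \emph{On endomorphism algebras of mixed modules}, J. London Math. Soc. (2) \textbf{31} (1985), 468--472.

\bibitem{Fu} L. Fuchs, \emph{Infinite Abelian Groups}, Vol. I, Academic Press, 1970.

\bibitem{GG} R. G\"obel and B. Goldsmith, \emph{Mixed modules in $L$}, Rocky Mountain J. Math. \textbf{19} (1989), 1043--1058.

\bibitem{GM87} R. G\"obel and W. May, \emph{The construction of mixed modules from torsion-free modules}, Arch. Math. \textbf{48} (1987), 476--490.

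\bibitem{GM89} R. G\"obel and W. May, \emph{Independence in completions and endomorphism algebras}, Forum Math. \textbf{1} (1989), 215--226.

\bibitem{GM90} R. G\"obel and W. May, \emph{Four submodules suffice for realizing algebras over commutative rings}, J. Pure Appl. Algebra \textbf{65} (1990), 29--43.

\bibitem{PS} G. Paolini and S. Shelah, \emph{On the existence of uncountable Hopfian and co-Hopfian abelian groups}, Israel J. Math. \textbf{257} (2023); arXiv:2107.11290.

\bibitem{Sh44} S. Shelah, \emph{Infinite abelian groups, Whitehead problem and some constructions}, Israel J. Math. \textbf{18} (1974), 243--256.

\end{thebibliography}

\end{document}
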